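# The best design for complying with the Irrepresentable Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preconditioning can make a design matrix satisfy the irrepresentable condition for the Lasso. This paper asks how few observations suffice when both the design and the preconditioner can be chosen. Suppose that a fraction $\rho$ of the $p$ coefficients are nonzero, with random positions and signs. For independent Gaussian predictors, $n/p$ must exceed the Donoho–Tanner curve $\psi(\rho)$.

We show that this curve is not optimal. Weak correlation moves the threshold only at fourth order, and we compute the fourth order term. It changes sign at $\psi=\delta_0\approx0.130$. Below $\delta_0$, suitably correlated predictors need strictly fewer observations than independent ones. Above $\delta_0$, independence is a strict local optimum.

We also prove limits that hold for every design and every preconditioner. They show that $n/p\ge2\rho-\rho^2$ is necessary and that the Donoho–Tanner curve is asymptotically optimal as $\rho\to1$. With many responses, the optimal threshold is exactly $2\rho-\rho^2$, and the Puffer Transformation attains it.

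**Keywords:** Preconditioning, Lasso, Sign consistency, Phase transition.

## 1 Introduction

Many experiments record far more predictors than observations, and their aim is to find the few predictors that affect the response. The Lasso (Tibshirani, 1996) is the standard tool for this task. It selects the correct model only under the irrepresentable condition, which limits the correlation between relevant and irrelevant predictors (Zhao and Yu, 2006).

Jia and Rohe (2012) observed that multiplying the regression equation by a matrix $F$ can repair a design that fails this condition. Their Puffer Transformation maps the design to the Stiefel manifold. They take a uniformly distributed point of that manifold, which is what independent Gaussian predictors produce, as the model of a good design. Behind this choice is a common belief that correlation is the obstacle and independence is the ideal.

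The precise benchmark comes from compressed sensing. For independent Gaussian predictors, $\ell_1$ minimization has a sharp threshold in $n/p$ (Donoho, 2006; Donoho and Tanner, 2010). The same threshold holds for designs with independent non-Gaussian entries (Bayati, Lelarge and Montanari, 2015; Oymak and Tropp, 2018). It has also been observed for many structured designs (Monajemi et al., 2013). For coefficients of both signs, we know of no published real design that does better. This evidence suggests that the Donoho–Tanner curve might be the limit for every design.

This paper shows that it is not the limit, on the whole range $0<n/p<\delta_0\approx0.130$. A Gaussian design with slightly correlated pairs of columns already does better. In the other direction, we bound what any design and any preconditioner can achieve. These bounds are sharp in two regimes. We do not determine the optimal threshold for a single response.

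Section 1.1 fixes notation. Section 2 identifies what preconditioning can achieve for a given design. Section 3 treats correlated Gaussian designs and contains the main result, Theorem 1. Section 4 gives the bounds for all designs. Section 5 describes related work and Section 6 concludes. The longer proofs are in the appendix.

### 1.1 Preliminaries

We observe $X\in\mathbb R^{n\times p}$ and $Y=X\beta^*+\epsilon$. Given an invertible $F\in\mathbb R^{n\times n}$ and $\lambda>0$, the preconditioned Lasso minimizes
$$\tfrac12\|FY-FXb\|_2^2+\lambda\|b\|_1 .$$
For a set $T$, let $X(T)$ and $x(T)$ contain the columns and the entries indexed by $T$. Throughout, $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$.

#### 1.1.1 Sign consistency and the irrepresentable condition

Let $s=\mathrm{sign}(\beta^*)$ and let $S$ be its support. An estimator is sign consistent if its sign vector equals $s$ with probability tending to one.

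**Definition 1.** The design $X$ satisfies the **irrepresentable condition** for $s$ if $X(S)$ has full column rank and
$$\big\|X(S^c)^TX(S)\,(X(S)^TX(S))^{-1}s(S)\big\|_\infty<1 .$$

We study typical sign vectors. Fix $\rho\in(0,1)$. The entries $s_i$ are independent of each other and of $X$, with
$$P(s_i=1)=P(s_i=-1)=\rho/2,\qquad P(s_i=0)=1-\rho .$$
The magnitudes of the nonzero coefficients are arbitrary.

Define $d_0(x)=|x|$ and $d_{\pm1}(x)=\pm x$. These are the support functions of the sets $I(0)=[-1,1]$ and $I(\pm1)=\{\pm1\}$. Put $I(s)=\prod_iI(s_i)$ and $D_s(h)=\sum_id_{s_i}(h_i)$. Then $D_s(h)$ is the derivative of the $\ell_1$ norm at $\beta^*$ in the direction $h$.

## 2 Preconditioning and the row space

If $X=UDV^T$ has rank $n$, the Puffer Transformation is $F=UD^{-1}U^T$. For this choice, $(FX)^TFX$ is the projection $P$ onto the row space of $X$. No preconditioner changes the row space. The next proposition shows that the row space alone decides what preconditioning can do.

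**Proposition 1.** *If $S$ is nonempty, the following are equivalent.*

1. *Some invertible $F$ makes $FX$ satisfy the irrepresentable condition for $s$.*
2. *$X(S)$ has full column rank, and the row space of $X$ contains a vector $v$ with $v(S)=s(S)$ and $\|v(S^c)\|_\infty<1$.*
3. *$D_s(h)>0$ for every nonzero $h\in\ker X$. That is, $\beta^*$ is the unique minimizer of $\|b\|_1$ subject to $Xb=X\beta^*$.*

*Proof.* For (1)⇒(2), let $\tilde X=FX$ and take $v=\tilde X^T\tilde X(S)(\tilde X(S)^T\tilde X(S))^{-1}s(S)$.

For (2)⇒(1), write $v=X^Tz$ and let $x=X(S)s(S)$, so that $z^Tx=|S|>0$. The matrix
$$H=\frac{zz^T}{z^Tx}+I-\frac{xx^T}{x^Tx}$$
is positive definite, and $Hx=z$. Therefore $X(S)^THX(S)s(S)=s(S)$. With $F=H^{1/2}$, the vector in Definition 1 equals $X(S^c)^Tz=v(S^c)$.

The equivalence of (2) and (3) is classical (see Fuchs, 2004). Under (2), every $h\in\ker X$ satisfies
$$D_s(h)=D_s(h)-v^Th\ge(1-\|v(S^c)\|_\infty)\,\|h(S^c)\|_1 ,$$
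and $h(S^c)\ne0$ unless $h=0$. Under (3), no nonzero kernel vector is supported on $S$. By compactness, $D_s(h)-c\|h(S^c)\|_1\ge0$ on $\ker X$ for some $c\in(0,1)$. The left side is the support function of a compact box, so by separation this box meets the row space. ∎

**Definition 2.** The design $X$ is **compliant** for $s$ if the conditions of Proposition 1 hold.

The preconditioner in (1) may depend on $s$, but compliance also describes a usable method. It is the condition under which a thresholded Lasso recovers the signs when the nonzero coefficients are large (Tardivel and Bogdan, 2022).

Conversely, suppose that a preconditioned Lasso solution $\hat\beta$ has the correct signs on $S$, for any $F$, $\lambda$ and $\epsilon$. The optimality conditions show that $X^TF^TF(Y-X\hat\beta)/\lambda$ lies in $I(s)$. Hence
$$\text{the row space of } X \text{ meets } I(s). \tag{1}$$

### 2.1 Geometrical representation

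The set $I(s)$ is a face of the cube $[-1,1]^p$. A good design is an $n$-dimensional subspace that passes through almost all faces of codimension about $\rho p$.

**Definition 3.** The **optimal threshold** $\delta^*(\rho)$ is the infimum of the numbers $\delta$ for which some sequence of designs with $n/p\to\delta$ is compliant with probability tending to one.

A uniformly distributed subspace has the Donoho–Tanner threshold
$$\psi(\rho)=\min_{t\ge0}g(t),\qquad g(t)=\rho(1+t^2)+(1-\rho)\,\mathbb E(|Z|-t)_+^2 .$$
Thus $\delta^*\le\psi$. The function $g$ has a unique minimizer, which is positive. We denote it by $\tau=\tau(\rho)$.

## 3 Results for correlated Gaussian designs

Fix a block size $m$ and a positive definite $m\times m$ matrix $\Sigma$. In the **$\Sigma$-design**, the rows of $X$ are independent $N(0,I_{p/m}\otimes\Sigma)$ vectors. For weights $t\in(0,\infty)^m$, define
$$\Psi(\Sigma,t)=\mathbb E\max_{h\in\mathbb R^m}\Big\{2W^Th-h^T\Sigma h-2\sum_{i=1}^mt_i\,d_{s_i}(h_i)\Big\}, \tag{2}$$
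where $W\sim N(0,\Sigma)$ is independent of $s_1,\dots,s_m$. Put
$$\psi_\Sigma(\rho)=\frac1m\inf_{t>0}\Psi(\Sigma,t\mathbf 1).$$
For one coordinate $\Psi(1,t)=g(t)$, and so $\psi_I=\psi$. The following proposition is a direct application of Amelunxen et al. (2014).

**Proposition 2.** *Let $n/p\to\delta$. The probability that the $\Sigma$-design is compliant tends to one if $\delta>\psi_\Sigma(\rho)$, and to zero if $\delta<\psi_\Sigma(\rho)$.*

The main result describes $\psi_\Sigma$ near the identity. Let $\tau_0\approx1.615$ be the unique positive root of
$$2\tau\phi(\tau)+(\tau^2-3)(2\Phi(\tau)-1)=0,$$
and let $\delta_0=1-\tau_0^2/3\approx0.130$.

**Theorem 1.** *Fix $\rho\in(0,1)$ and $m\ge2$, and define*
$$\gamma=\tfrac16\,\tau^2\psi^2\,(3-3\psi-\tau^2).$$

*(a) Let $E$ be a symmetric $m\times m$ matrix with zero diagonal. Let $e_i=\sum_jE_{ij}^2$, with average $\bar e$. As $E\to0$,*
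$$\psi_{I+E}(\rho)=\psi+\frac\gamma m\sum_{i<j}E_{ij}^4+\frac{\tau^2\psi^3}{4m}\sum_i(e_i-\bar e)^2+O(\|E\|^5).$$

*(b) The constant $\gamma$ is negative if $\psi<\delta_0$ and positive if $\psi>\delta_0$.*

*(c) If $\psi>\delta_0$, then $\psi_\Sigma>\psi$ for every $\Sigma$ in a neighborhood of $I$ that is not a multiple of $I$.*

For pairs of columns with correlation $r$, part (a) gives $\psi_\Sigma=\psi+\gamma r^4/2+O(|r|^5)$. With Proposition 2, this proves the following corollary.

**Corollary 1.** *If $\psi(\rho)<\delta_0$, then $\delta^*(\rho)<\psi(\rho)$. More precisely, for every sufficiently small $r\neq0$ there is an interval of ratios $n/p$ on which, with probability tending to one,*

- *the Gaussian design with correlation $r$ within pairs of columns can be preconditioned to satisfy the irrepresentable condition, and*
- *the Gaussian design with independent columns cannot.*

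**Remarks.** The condition $\psi<\delta_0$ corresponds to $\rho<\rho_0\approx0.027$. So the corollary covers the usual sparse setting, with $p$ at least about eight times $n$.

Correlation has no effect on the threshold at first, second or third order. The gain at fourth order is small. At $\tau=2$, for example, the threshold for correlated pairs is $0.0535-0.0011\,r^4+O(|r|^5)$. An effect of this size would be hard to see in a simulation.

Part (c) allows unequal variances, so it also covers unequal penalty weights. The neighborhood may depend on $m$ and $\rho$.

The last term in (a) penalizes designs in which some columns are more correlated than others. When all the $e_i$ are equal and $E\neq0$ is small, the sign of $\gamma$ alone decides whether correlation helps.

## 4 Results for every design

Corollary 1 raises the question of how far the threshold can fall. The next theorem makes no assumption on the design. It needs only the weak event (1), so it applies to every preconditioner, tuning parameter and subsequent thresholding rule.

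**Theorem 2.** *Take any sequence of designs with $n/p\to\delta$. Suppose that (1) holds with probability tending to one. Then*

*(a) $\delta\ge2\rho-\rho^2$;*

*(b) if $\rho>1/2$, then*
$$1-\delta\le\frac2\pi(1-\rho)^2\,\frac{\rho}{(2\rho-1)^2}.$$

**Corollary 2.** *As $\rho\to1$,*
$$1-\delta^*(\rho)\ \sim\ 1-\psi(\rho)\ \sim\ \frac2\pi(1-\rho)^2 .$$

*Proof.* Since $\mathbb E(|Z|-t)_+^2\le\mathbb E(|Z|-t)^2$, we have $g(t)\le1+t^2-2t(1-\rho)\sqrt{2/\pi}$. Minimizing over $t$ gives $1-\psi\ge(2/\pi)(1-\rho)^2$. Now use $\delta^*\le\psi$ and Theorem 2(b). ∎

So the Gaussian design, which can be beaten for sparse signals, is asymptotically the best of all designs for dense ones.

### 4.1 Many responses

Suppose that $d$ responses share the support $S$, and that the penalty is the sum of the Euclidean norms of the rows of the coefficient matrix. Let $\Theta\in\mathbb R^{|S|\times d}$ contain the directions of the nonzero rows. Assume that these directions are independent and uniform on the unit sphere.

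The **group irrepresentable condition** (see Obozinski, Wainwright and Jordan, 2011) requires that $X(S)$ have full column rank and that every row of
$$X(S^c)^TX(S)\,(X(S)^TX(S))^{-1}\Theta$$
have norm less than one. For $d=1$ this is Definition 1. For large $d$, the optimal threshold can be found exactly.

**Theorem 3.** *Let $n/p\to\delta<1$, and allow $d$ to depend on $p$.*

*(a) Take any designs $X$ and any preconditioners $F$, which may depend on $(S,\Theta)$. If $FX$ satisfies the group irrepresentable condition with probability tending to one, then $\delta\ge2\rho-\rho^2$.*

*(b) Let $X$ have independent $N(0,1)$ entries, and let $F$ be the Puffer Transformation. If $d/\log p\to\infty$ and $\delta>2\rho-\rho^2$, then $FX$ satisfies the condition with probability tending to one.*

In this setting the proposal of Jia and Rohe is exactly optimal, at every sparsity level, among all designs and all preconditioners.

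## 5 Relationship to other work

**Universality.** Dudeja, Sen and Lu (2022) prove that strongly convex estimators behave alike on a large class of nearly deterministic designs. Chen et al. (2026) prove exact recovery at linear sparsity for subsampled unitary matrices. Theorem 1 is complementary: it computes the first term by which universality fails.

**Correlated designs.** Takeda and Kabashima (2010) and Huang (2022) study how the $\ell_1$ threshold depends on the covariance. To our knowledge, the expansion in Theorem 1 and its change of sign are new.

**Nonnegative coefficients.** If the coefficients are known to be nonnegative, designs built from cyclic polytopes beat Gaussian designs (Donoho and Tanner, 2005). That construction relies on the common sign.

**Frames and blocks.** Theorem 2(a) uses a leave-one-out bound on the inverse trace of a random subframe. The extremal problem for this trace is discussed by Haikin, Zamir and Gavish (2017). The curve $2\rho-\rho^2$ is the known Gaussian threshold for long blocks (Donoho, Johnstone and Montanari, 2013). Theorem 3 adds that no design improves on it.

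## 6 Discussion

Correlation among the predictors can destroy the irrepresentable condition, but independence is not the ideal. When $n/p<\delta_0$, a small amount of correlation strictly enlarges the range of sparsity levels that a preconditioned Lasso can handle. For all $\rho$ we have
$$2\rho-\rho^2\le\delta^*(\rho)\le\psi(\rho),$$
and the upper inequality is strict when $\psi<\delta_0$.

The value of $\delta^*$ for a single response remains open. Theorem 1(c) and Corollary 2 suggest that $\delta^*=\psi$ once $\rho$ is large enough. We have proved this only in the local and asymptotic senses stated above.

## Appendix

## A Correlated Gaussian designs

### A.1 Proof of Proposition 2

We use two results of Amelunxen et al. (2014, Theorems II and 4.3). Let $f$ be a norm on $\mathbb R^p$, let $y_0\neq0$, and let $G$ be a standard Gaussian $n\times p$ matrix. Let $\Delta$ be the statistical dimension of the descent cone of $f$ at $y_0$.

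- The probability that $y_0$ uniquely minimizes $f(y)$ subject to $Gy=Gy_0$ tends to one if $(n-\Delta)/\sqrt p\to\infty$. It tends to zero if $(n-\Delta)/\sqrt p\to-\infty$.
- For a standard Gaussian vector $z$,
$$\Big|\Delta-\inf_{t\ge0}\mathbb E\,\mathrm{dist}^2(z,t\,\partial f(y_0))\Big|\le\frac{2\sup\{\|x\|_2:x\in\partial f(y_0)\}}{f(y_0/\|y_0\|_2)} .$$

Write $\Sigma_p=I_{p/m}\otimes\Sigma$ and $X=G\Sigma_p^{1/2}$, and condition on $s$. Take $f(y)=\|\Sigma_p^{-1/2}y\|_1$ and $y_0=\Sigma_p^{1/2}s$. By Proposition 1, compliance is the uniqueness event above.

Here $\partial f(y_0)=\Sigma_p^{-1/2}I(s)$, so the error bound is $O(1)$ when $|S|\ge\rho p/2$. With $W=\Sigma_p^{1/2}z$, convex duality gives
$$\mathrm{dist}^2(z,t\,\partial f(y_0))=\max_h\{2W^Th-h^T\Sigma_ph-2tD_s(h)\}.$$

The right side is a sum over blocks. In expectation, each of the $3^m$ sign patterns contributes a nonnegative function of $t$. The frequency of each pattern converges to its probability, which is positive. Hence $\Delta/p\to\psi_\Sigma$ in probability. ∎

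### A.2 An exact representation of $\Psi$

Let $h$ be the maximizer in (2), and put $u=W-\Sigma h$ and $w=h+u$. The optimality conditions say that $u_i$ is the projection of $w_i$ onto $t_iI(s_i)$ and that $h_i=w_i-u_i$.

Define the active set
$$A=\{i:\ s_i\ne0\text{ or }|w_i|>t_i\}.$$
Let $\Sigma_A^{-1}$ be the inverse of the submatrix $\Sigma_{AA}$, padded with zeros. Let $\mathbb E_0$ denote expectation when $w\sim N(0,I)$ is independent of $s$. The change of variables below is in the spirit of Zhou (2014).

**Lemma 1.** *The law of $(s,w)$ has density*
$$L=\frac{\det\Sigma_{AA}}{\sqrt{\det\Sigma}}\,\exp\Big\{-\tfrac12h^T(\Sigma-I)h-\tfrac12u^T(\Sigma^{-1}-I)u\Big\}$$
*with respect to $\mathbb E_0$. The function $\Psi$ is infinitely differentiable, and its gradient in $\Sigma$ is*
$$\nabla\Psi=\mathbb E\big[\Sigma_A^{-1}-hh^T\big].$$
*In particular, varying the pair $\Sigma_{ij}=\Sigma_{ji}$ gives the derivative $2(\nabla\Psi)_{ij}$.*

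*Proof.* For fixed $s$, the map $w\mapsto W=\Sigma h(w)+u(w)$ is a piecewise affine bijection. Its Jacobian determinant is $\det\Sigma_{AA}$, and $\partial h/\partial W=\Sigma_A^{-1}$. Moreover,
$$W^T\Sigma^{-1}W-\|w\|_2^2=h^T(\Sigma-I)h+u^T(\Sigma^{-1}-I)u .$$
This gives $L$.

The maximum in (2) equals $h^T\Sigma h$. Split its expectation according to $s$, $A$ and the signs of the active $h_i$. Use $h_i$ as the variable of integration for $i\in A$, and $u_i/t_i\in[-1,1]$ for $i\notin A$. Each piece is a Gaussian integral over a fixed domain, with an integrand that is smooth in $(\Sigma,t)$. So $\Psi$ is smooth.

As a function of $W$, the maximum has the Lipschitz gradient $2h$, and hence Hessian $2\Sigma_A^{-1}$ almost everywhere. The derivative of a Gaussian expectation with respect to the covariance is half the expected Hessian. This contributes $\mathbb E\,\Sigma_A^{-1}$. By the envelope theorem, the explicit dependence of (2) on $\Sigma$ contributes $-\mathbb E\,hh^T$. ∎

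Three properties follow directly from (2).

- **Additivity.** If $\Sigma$ is block diagonal, then $\Psi$ is the sum of its values on the blocks.
- **Signs.** $\Psi(J\Sigma J,t)=\Psi(\Sigma,t)$ for every diagonal matrix $J$ with entries $\pm1$.
- **Scaling.** $\Psi(\Lambda\Sigma\Lambda,\Lambda t)=\Psi(\Sigma,t)$ for every positive diagonal matrix $\Lambda$.

### A.3 One coordinate

Consider one coordinate with weight $t$ under $\mathbb E_0$. On the event that it is active, write $u=t\sigma$ and $x=\sigma h$. Then $\sigma$ is a uniform sign independent of $x$. On this event, $x$ has the subprobability law
$$\nu(dx)=\big[\rho+2(1-\rho)\mathbf 1\{x>0\}\big]\phi(x+t)\,dx .$$

Let $\mu_j=\int x^j\,d\nu$. Then $g=\mu_2$, $g'=-2\mu_1$ and $g''=2\mu_0$. Integration by parts gives
$$\mu_1+t\mu_0=2(1-\rho)\phi(t),\qquad\mu_{j+1}=j\mu_{j-1}-t\mu_j\quad(j\ge1).$$
At $t=\tau$ we have $\mu_1=0$, and therefore
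$$\mu_0=\mu_2=\psi,\qquad\mu_3=-\tau\psi,\qquad\mu_4=(3+\tau^2)\psi. \tag{3}$$
In particular, at the weight $\tau$,
$$P(\text{active})=\psi,\qquad\mathbb E_0h^2=\psi,\qquad\mathbb E_0hu=0, \tag{4}$$
and
$$g(\tau+\Delta)=\psi+\psi\Delta^2+O(|\Delta|^3). \tag{5}$$

### A.4 Adding a coordinate

**Lemma 2.** *Take any $(\Sigma,t)$, and add a coordinate with variance one, weight $\tau$ and covariance vector $a$. Let $\Psi^+(a)$ be the resulting value of $\Psi$. Then*
$$\Psi^+(a)=\Psi(\Sigma,t)+\psi-\psi\,a^T\nabla\Psi(\Sigma,t)\,a+O(\|a\|^3).$$

*Proof.* Additivity gives the value at $a=0$. Let $\Sigma^+$ be the enlarged matrix, and label the new coordinate $*$. Let $h$, $u$, $A$ and $L$ refer to the old coordinates. By Lemma 1, the gradient of $\Psi^+$ in $a$ is $2\,\mathbb E[c-h\,h_*]$. Here $c$ consists of the old entries in the last column of the padded inverse of $\Sigma^+$.

Block inversion gives
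$$c=-\mathbf 1\{*\text{ is active}\}\,\Sigma_A^{-1}a+O(\|a\|^2).$$
The two determinants in the density have no term linear in $a$. So, to first order in $a$, the new density is
$$L\cdot\big\{1-(a^Th)\,h_*+(a^T\Sigma^{-1}u)\,u_*\big\}.$$
Under $\mathbb E_0$, the new coordinate is independent of the others and $\mathbb E_0h_*=0$. By (4),
$$\mathbb E\,c=-\psi\,\mathbb E[\Sigma_A^{-1}]\,a+O(\|a\|^2),\qquad\mathbb E[h\,h_*]=-\psi\,\mathbb E[hh^T]\,a+O(\|a\|^2),$$
where the expectations on the right are taken in the old system. The gradient is therefore $-2\psi\,\nabla\Psi(\Sigma,t)\,a+O(\|a\|^2)$. ∎

### A.5 Two coordinates

**Lemma 3.** *For two coordinates with unit variances, correlation $r$ and weights $\tau$,*
$$\Psi=2\psi+\tfrac16\tau^2\psi^2(3-\tau^2)\,r^4+O(r^6).$$

*Proof.* By Lemma 1, $d\Psi/dr=2\,\mathbb E[(\Sigma_A^{-1})_{12}-h_1h_2]$. Both terms vanish unless both coordinates are active.

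On that event, put $\eta=\sigma_1\sigma_2$, $z=x_1x_2$ and $y=r\{\tau^2/(1-r^2)-z\}$. Then $h_1h_2=\eta z$, $(\Sigma_A^{-1})_{12}=-r/(1-r^2)$, and
$$L=\sqrt{1-r^2}\;e^{-r^2\tau^2/(1-r^2)}\,e^{\eta y}.$$
Averaging over the uniform sign $\eta$ gives
$$\frac{d\Psi}{dr}=-2\sqrt{1-r^2}\;e^{-r^2\tau^2/(1-r^2)}\iint\Big[\frac{r\cosh y}{1-r^2}+z\sinh y\Big]\,d\nu(x_1)\,d\nu(x_2).$$
Up to terms of order $r^5$, the bracket equals
$$r\,[1+\tau^2z-z^2]+r^3\Big[1+\tfrac12(\tau^2-z)^2+\tau^2z+\tfrac16z(\tau^2-z)^3\Big].$$

By (3), the integrals of $1,z,z^2,z^3,z^4$ are $\psi^2$ times
$$1,\quad0,\quad1,\quad\tau^2,\quad(3+\tau^2)^2 .$$
So the term in $r$ integrates to zero. The coefficient of $r^3$ integrates to
$$\psi^2\Big[1+\tfrac12(\tau^4+1)-\tfrac16(3+\tau^2)^2\Big]=\tfrac13\psi^2\tau^2(\tau^2-3).$$
The factor in front of the integral is $-2+O(r^2)$. Integrating in $r$ finishes the proof. ∎

### A.6 Proof of Theorem 1

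**Step 1: the Taylor expansion.** Expand $\Psi(I+E,\tau\mathbf 1+\Delta)$ in $E$ and $\Delta\in\mathbb R^m$. Count each $E_{ij}$ as having order one and each $\Delta_i$ as having order two. View a monomial in $E$ as a multigraph.

By the sign property, a monomial can occur only if all its vertex degrees are even. By additivity, all of its indices, including those of the $\Delta_i$, must be connected. Its coefficient can be computed in the system that consists of those indices alone. We find all coefficients up to order four.

1. *The terms $\Delta_i$ and $\Delta_i^2$.* By (5), their coefficients are $0$ and $\psi$.

2. *The terms $E_{ij}^2$ and $\Delta_iE_{ij}^2$.* By scaling, one coordinate with variance $v$ and weight $t$ has $\Psi=g(t/\sqrt v)$. Apply Lemma 2 with $j$ as the new coordinate. The factor multiplying $E_{ij}^2$ is
$$\tfrac12\psi\,t_i\,g'(t_i)=\tau\psi^2\Delta_i+O(\Delta_i^2).$$
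So the two coefficients are $0$ and $\tau\psi^2$.

3. *Cycles.* Add a coordinate $k$ joined to $i$ and $j$. By Lemma 2, the factor multiplying $E_{ik}E_{jk}$ is $-\psi\,\partial\Psi/\partial E_{ij}$, computed in the old system. Thus the coefficient of a triangle is a multiple of the coefficient of $E_{ij}^2$, and it vanishes. In the same way, the coefficient of a four-cycle is a multiple of that of a triangle, and it vanishes too.

4. *The term $E_{ij}^2E_{ik}^2$.* Consider the system $\{i,k\}$ with correlation $r$. Differentiating the scaling property in $\Lambda_{ii}$ gives
$$2\frac{\partial\Psi}{\partial\Sigma_{ii}}+r\frac{\partial\Psi}{\partial r}+t_i\frac{\partial\Psi}{\partial t_i}=0 .$$
At weights $\tau$, the second term is $O(r^4)$ by Lemma 3. The third is $\tau^2\psi^2r^2+O(r^4)$ by items 1 and 2. Hence $\partial\Psi/\partial\Sigma_{ii}=-\tau^2\psi^2r^2/2+O(r^4)$. Adding $j$ by Lemma 2 gives the coefficient $\tau^2\psi^3/2$.

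5. *The term $E_{ij}^4$.* By Lemma 3, its coefficient is $\tau^2\psi^2(3-\tau^2)/6=\gamma+\tau^2\psi^3/2$.

Collecting these terms and completing the square gives
$$\Psi(I+E,\tau\mathbf 1+\Delta)=m\psi+\psi\sum_i\Big(\Delta_i+\frac{\tau\psi}2e_i\Big)^2+\gamma\sum_{i<j}E_{ij}^4+O\big((\|\Delta\|^{1/2}+\|E\|)^5\big). \tag{6}$$

**Step 2: part (a).** The function $t\mapsto\Psi(\Sigma,t\mathbf 1)$ is convex, because it is an average of maxima of affine functions. By (6), for a large constant $C$, its values at $\tau\pm C\|E\|^2$ exceed its value at $\tau$ when $E\ne0$ is small. So its minimizer is within $C\|E\|^2$ of $\tau$. Minimizing (6) over a common value of the $\Delta_i$ gives (a).

**Step 3: part (b).** The identities $\mu_0=\psi$ and $\mu_1=0$ give
$$1-\psi=(1-\rho)(2\Phi(\tau)-1),\qquad\tau\psi=2(1-\rho)\phi(\tau).$$
Their ratio shows that $\psi$ is a strictly decreasing function of $\tau$. They also give $1/(1-\rho)=2\Phi(\tau)-1+2\phi(\tau)/\tau$, and so
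$$\frac{\tau^2-3(1-\psi)}{1-\rho}=2\tau\phi(\tau)+(\tau^2-3)(2\Phi(\tau)-1).$$

The right side vanishes at zero and tends to infinity. Its derivative, $2\tau(2\Phi(\tau)-1)-4\phi(\tau)$, is increasing on $[0,\infty)$ and negative at zero. It therefore has a unique positive root $\tau_0$, and it is positive exactly when $\tau>\tau_0$. At the root, $\psi=1-\tau_0^2/3=\delta_0$. This proves (b).

**Step 4: part (c).** Write $\Sigma=\Lambda(I+E)\Lambda$, with $\Lambda$ positive and diagonal. By convexity and continuity, a minimizer $t$ of $\Psi(\Sigma,t\mathbf 1)$ tends to $\tau$ as $\Sigma\to I$. By scaling,
$$m\psi_\Sigma=\Psi(I+E,\tau\mathbf 1+\Delta),\qquad\Delta_i=t/\Lambda_{ii}-\tau,$$
and $\Delta\to0$.

If $\gamma>0$, the two sums in (6) together are at least $c(\|\Delta\|^2+\|E\|^4)$ for some $c>0$. They dominate the remainder. So $\psi_\Sigma>\psi$ unless $E=0$ and $\Delta=0$, and in that case $\Sigma$ is a multiple of $I$. ∎

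## B Arbitrary designs

If the design is random, we condition on a realization for which the event in question has probability tending to one. Replacing $n$ by the rank of $X$, and passing to a subsequence, only strengthens the conclusions. So we assume that $X$ is deterministic and has rank $n$.

### B.1 Proof of Theorems 2(a) and 3(a)

In both theorems, with probability tending to one, there is a $p\times d$ matrix $v$ with these properties:

- its columns lie in the row space of $X$;
- its rows in $S$ form $\Theta$;
- all its rows have norm at most one.

Here $d=1$ and $\Theta=s(S)$ for Theorem 2. For Theorem 3, $v$ is constructed as in the first step of Proposition 1.

Let $\tilde X$ be the Puffer transformed design, with columns $a_i$, so that $\sum_ia_ia_i^T=I_n$. Choose $\eta\to0$ so that the following holds. Call $S$ *good* if $v$ exists with conditional probability at least $1-\eta$. Then $S$ is good with probability tending to one.

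Fix a good $S$, with $\eta<1/2$. If $\tilde X(S)y=0$ for some $y\neq0$, then the existence of $v$ forces $y^T\Theta=0$. By sign symmetry, this has probability at most $1/2$. So $\Gamma=\tilde X(S)^T\tilde X(S)$ is invertible.

Write $v=\tilde X^Tz$. Then $\tilde X(S)^Tz=\Theta$ and $\|z\|_F^2=\|v\|_F^2\le p$. Comparing $z$ with the solution of minimal norm gives
$$Q:=\operatorname{tr}(\Theta^T\Gamma^{-1}\Theta)\le p .$$
Over the randomness of $\Theta$, we have $\mathbb EQ=\operatorname{tr}\Gamma^{-1}$ and $\mathbb EQ^2\le3(\operatorname{tr}\Gamma^{-1})^2$. The Cauchy–Schwarz inequality now gives
$$\operatorname{tr}\Gamma^{-1}\le p+\sqrt{3\eta}\,\operatorname{tr}\Gamma^{-1},$$
so $\operatorname{tr}\Gamma^{-1}\le(1+o(1))p$.

For every $i$, let $q_i$ be the squared distance from $a_i$ to the span of $\{a_j:j\in S\setminus\{i\}\}$. For good $S$, $\operatorname{tr}\Gamma^{-1}=\sum_{i\in S}1/q_i$. Hence $\sum_{i\in S}q_i\ge|S|^2/((1+o(1))p)$, and
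$$\mathbb E\sum_{i\in S}q_i\ge(\rho^2-o(1))\,p. \tag{7}$$

On the other hand, $\sum_ia_ia_i^T=I_n$ implies that $\sum_{i\notin S}q_i=n-\operatorname{rank}\tilde X(S)$ for every $S$. The expected rank is $\rho p-o(p)$. Since $q_i$ is independent of the event $\{i\in S\}$,
$$\mathbb E\sum_{i\in S}q_i=\frac\rho{1-\rho}\,\mathbb E\sum_{i\notin S}q_i=\frac\rho{1-\rho}\,(n-\rho p+o(p)).$$
Together with (7), this gives $\delta\ge\rho+\rho(1-\rho)$. ∎

### B.2 Proof of Theorem 2(b)

We use two known results.

- (Lewis, 1978.) Every $k$-dimensional subspace of $\mathbb R^p$ has a $p\times k$ basis matrix $B$ whose rows can be written as $\omega_i\xi_i^T$, with $\omega_i\ge0$, $\|\xi_i\|_2=1$ and $\sum_i\omega_i\xi_i\xi_i^T=I_k$.
- (Goldstein, 2010.) If $V_j$ are independent and centered, with total variance $\sigma^2>0$, then $\mathbb E|\sum_jV_j|\le\sigma\sqrt{2/\pi}+\sigma^{-2}\sum_j\mathbb E|V_j|^3$.

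Apply the first result to $\ker X$, with $k=p-n$. It gives $\sum_i\omega_i=k$ and $\omega_i\le1$. With $\sigma_i^2=\sum_j(\xi_i^T\xi_j)^2$, it also gives $\sum_i\omega_i\sigma_i^2=p$.

Define the kernel vector $h=B\sum_js_j\xi_j$. On the event (1), $h$ is orthogonal to a point of $I(s)$, so
$$s^Th\le\|h(S^c)\|_1. \tag{8}$$

The left side equals $\sum_{i,j}\omega_is_is_j\,\xi_i^T\xi_j$. Its mean is $\rho k$. Its variance is at most
$$\sum_i\omega_i^2+2\sum_i\omega_i^2\sigma_i^2\le3p .$$

For the right side, apply the second result to the variables $s_j\,\xi_i^T\xi_j$ with $j\neq i$, which are bounded by one. This gives
$$\mathbb E\|h(S^c)\|_1\le(1-\rho)\sum_i\omega_i\big(\sqrt{2\rho/\pi}\,\sigma_i+1\big)\le(1-\rho)\big(\sqrt{2\rho kp/\pi}+k\big).$$

Take expectations in (8) over the event (1). Since this event has probability tending to one,
$$(2\rho-1)\,k\le(1-\rho)\sqrt{2\rho kp/\pi}+o(p).$$
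Divide by $p$ and use $k/p\to1-\delta$ to finish the proof. ∎

### B.3 Proof of Theorem 3(b)

Condition on $S$, and note that $|S|/p\to\rho<\delta$. The matrix $P=(FX)^TFX$ is a uniformly distributed projection of rank $n$. Let $C=P_{SS}^{-1}P_{SS^c}$, with columns $c_j$. We must show that $\max_j\|c_j^T\Theta\|_2<1$.

Since $P^2=P$, we have $CC^T=P_{SS}^{-1}-I$. The eigenvalues of this matrix have the same law as those of $(G_1^TG_1)^{-1}G_2^TG_2$. Here $G_1$ and $G_2$ are independent standard Gaussian matrices with $|S|$ columns, and with $n$ and $p-n$ rows. Standard facts about Wishart matrices give $\|C\|_{\mathrm{op}}=O_P(1)$ and
$$\frac{\operatorname{tr}CC^T}{p-|S|}\ \to\ \kappa:=\frac{\rho(1-\delta)}{(1-\rho)(\delta-\rho)}$$
in probability. The inequality $\kappa<1$ is equivalent to $\delta>2\rho-\rho^2$.

The law of $C$ is invariant under right multiplication by orthogonal matrices. Concentration on the sphere and a union bound therefore give $\max_j\|c_j\|_2^2\le\kappa+o_P(1)$.

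Given $C$, the function $\Theta\mapsto\|c_j^T\Theta\|_2$ has mean at most $\|c_j\|_2$, and it is $\|c_j\|_2$-Lipschitz on the product of spheres. Concentration on this product and a second union bound give
$$\max_j\|c_j^T\Theta\|_2\le\max_j\|c_j\|_2\,\Big(1+O_P\big(\sqrt{\log p/d}\big)\Big)\le\sqrt\kappa+o_P(1).\qquad∎$$
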